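# A maximum-degree threshold for Turán-goodness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be a graph of maximum degree $\Delta\ge1$. We prove that if $r\ge5\Delta$ and $n$ is large, then the Turán graph $T_r(n)$ is the unique $n$-vertex $K_{r+1}$-free graph with the most copies of $H$. Previous general results required $r$ to grow with the number of vertices of $H$. If $\Delta\ge2$ and $r\ge30\Delta$, we prove the same for every $n\ge v(H)$, including when $H$ is spanning. The linear dependence on $\Delta$ is optimal.

## 1. Introduction

A graph $H$ is *$K_{r+1}$-Turán-good* if, for all large $n$, the Turán graph $T_r(n)$ has the most copies of $H$ among $n$-vertex $K_{r+1}$-free graphs. It is *$K_{r+1}$-Turán-stable* if every such graph whose count is within $o(n^{v(H)})$ of the maximum differs from $T_r(n)$ in $o(n^2)$ edges.

Gerbner and Palmer [7] conjectured that every $H$ is $K_{r+1}$-Turán-good for all large $r$. Morrison, Nir, Norin, Rzążewski and Wesolek [10] proved this and left open how large $r$ must be. The known general sufficient conditions are:

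- $r\ge300v(H)^9$, by [10], valid for every $n$;
- $r\ge4v(H)^3+11v(H)^2$, by Yang [15], with stability;
- $r\ge168e(H)$, by Wang, Kang and Zhao [14], with uniqueness and stability;
- $r\ge Cv(H)$ for an unspecified absolute constant $C$, by Zhao, Kang and Wang [16], with uniqueness.

None of these gives a single value of $r$ that works for all cubic graphs. We show that the maximum degree alone controls the threshold, and we determine the order of the dependence.

An *embedding* is an injective homomorphism. Let $N(H,G)$ be the number of embeddings of $H$ in $G$, which is $|\mathrm{Aut}(H)|$ times the number of copies.

**Theorem 1.** *Let $H$ have $h$ vertices and at least one edge, and let $r\ge5\Delta(H)$. There is $c>0$ such that, for all large $n$, every $n$-vertex $K_{r+1}$-free graph $G$ satisfies*
$$N(H,T_r(n))-N(H,G)\ \ge\ c\,n^{h-2}\bigl(e(T_r(n))-e(G)\bigr).$$

By Turán's theorem, $T_r(n)$ is therefore the unique extremal graph. By the Erdős–Simonovits stability theorem, $H$ is $K_{r+1}$-Turán-stable.

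Gerbner [6, Theorem 1.7] proved that if $H$ is both $K_{r+1}$-Turán-good and $K_{r+1}$-Turán-stable, then $T_r(n)$ remains extremal for large $n$ when $K_{r+1}$ is replaced by any $(r+1)$-chromatic graph with a colour-critical edge. This conclusion now holds whenever $r\ge5\Delta(H)$.

With a larger constant, $n$ need not be large.

**Theorem 2.** *Let $\Delta\ge2$ and $r\ge30\Delta$. For every graph $H$ with $1\le\Delta(H)\le\Delta$ and every $n\ge v(H)$, the Turán graph $T_r(n)$ is the unique $n$-vertex $K_{r+1}$-free graph with the most copies of $H$.*

For example, if $r\ge60$, then $T_r(n)$ uniquely maximizes the number of $\ell$-cycles for all $3\le\ell\le n$, including Hamilton cycles. Arman, Gunderson and Tsaturian [1] asked whether $T_r(n)$ maximizes the total number of cycles among $K_{r+1}$-free graphs. Morrison, Roberts and Scott [11] proved this for fixed $r$ and large $n$. For $r\ge60$, Theorem 2 answers the question for every $n$, and for each length separately.

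**Theorem 3.** *Fix $1<C<1/\ln2$. For all large $\Delta$ and $r=\lceil C\Delta\rceil$, some bipartite graph of maximum degree at most $\Delta$ is not $K_{r+1}$-Turán-good.*

Let $R(\Delta)$ be the least $R$ such that every graph of maximum degree at most $\Delta$ is $K_{r+1}$-Turán-good for all $r\ge R$. Theorems 1 and 3 give
$$(1/\ln2-o(1))\Delta\ \le\ R(\Delta)\ \le\ 5\Delta.$$
We do not determine the optimal constant. A conjecture of Lidický and Murphy [8], as stated in [10], is that $r\ge v(H)+1$ always suffices. Theorem 1 proves it when $\Delta(H)\le(v(H)+1)/5$, and proves it in general only up to a factor of 5.

**Method.** We follow the scheme that Ma and Qiu [9] used to count complete multipartite graphs. They bound the number of copies through a vertex by induction, deduce a large minimum degree, and finally balance the parts one vertex at a time. The inductive bound on $H-u$ that we use also appears in [14].

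Our new ingredient is to sum the slack in these inductive bounds over all $u\in V(H)$ and deduce a *lower* bound on the degree-weighted marginals of a random embedding. The resulting errors depend on $\Delta/r$ and not on the size of $H$.

We also use the degree-majorization partition of Erdős [3] and Füredi [5], and the switching of Sauer and Spencer [12]. Expansions in connected subgraphs, as in Lemma 9, were used for related problems in [4, 16].

**Notation.** For $u\in V(H)$, let $\Gamma(u)$ be its neighbourhood and $d_u$ its degree. For $x\in V(G)$, let $B(x)$ be the set of non-neighbours of $x$, excluding $x$. Put $k(G)=\max_x|B(x)|$, so that $k(T_r(n))\le(n-1)/r$. An embedding *uses* a pair of vertices if it maps an edge of $H$ onto that pair. We write $(a)_j=a(a-1)\cdots(a-j+1)$.

## 2. Three moves

We use the following operations on the host graph.

- **Addition:** add an edge.
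- **Exchange:** delete an edge $zz'$ and add two missing edges $zy$ and $z'y'$. We allow $y=y'$.
- **Transfer:** in a complete $r$-partite graph, with empty parts allowed, suppose a largest part has size $a+1$ and a smallest has size $b<a$. Move one vertex from the former to the latter.

They increase the number of edges by $1$, $1$ and $a-b$, respectively. None of them increases $k(G)$.

**Lemma 4.** *Every $n$-vertex $K_{r+1}$-free graph $G$ can be turned into $T_r(n)$ by a sequence of moves.*

*Proof.* Put $R_1=V(G)$. While $R_i\ne\emptyset$, choose $x_i$ of maximum degree in $G[R_i]$, let $R_{i+1}$ be its neighbourhood in $R_i$, and put $V_i=R_i\setminus R_{i+1}$. The $x_i$ form a clique, so there are at most $r$ parts $V_i$.

Each $z\in V_i$ has at most $|R_{i+1}|$ neighbours in $R_i$. Hence it has at least as many non-neighbours in $R_{i+1}$ as neighbours in $V_i$. We can therefore assign to every edge $zz'$ inside $V_i$ two missing edges $zy,z'y'$ with $y,y'\in R_{i+1}$, with no missing edge assigned twice.

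Perform these exchanges, add the remaining edges between parts, and then perform transfers. ∎

The intermediate graphs need not be $K_{r+1}$-free. We will only need the bound on $k$.

Consider an exchange in $G$. Call an embedding that uses $zz'$ *movable to $y$* if it uses none of the pairs
$$z'a\quad(a\in B(y)\setminus\{z,z'\}),\qquad ya\quad(a\in B(z')\setminus\{y\}).\tag{1}$$
Define *movable to $y'$* in the same way, with $z$ and $z'$ interchanged.

**Lemma 5.** *Suppose $A$ embeddings use $zz'$, at least $\rho A$ of them are movable to $y$, and at least $\rho A$ are movable to $y'$. Then the exchange increases $N(H,\cdot)$ by at least $(2\rho-1)A$.*

*Proof.* Compose an embedding movable to $y$ with the transposition of $z'$ and $y$. The result is an embedding in $G-zz'+zy$ that uses $zy$. This gives at least $\rho A$ new embeddings using $zy$ but not $z'y'$. Symmetrically, at least $\rho A$ use $z'y'$ but not $zy$. Exactly $A$ embeddings are lost. ∎

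## 3. Proof of Theorem 1

We use induction on $h$, with $r$ fixed. Write $\Delta=\Delta(H)$. Implicit constants depend only on $H$ and $r$. We take $c$ small and then $n$ large, and $\varepsilon$ denotes any quantity that is $O(c+1/n)$.

Let $G$ maximize $N(H,G)-cn^{h-2}e(G)$ among $n$-vertex $K_{r+1}$-free graphs. It suffices to show that $G\cong T_r(n)$.

### Step 1: $k(G)<2n/r$

Let $\tau(J)$ be the probability that a uniformly random $r$-colouring of $J$ is proper. For subgraphs $J$ of $H$,
$$N(J,T_r(n))=(\tau(J)+O(1/n))n^{v(J)},\qquad \tau(J)\ge(1-d_J(u)/r)\,\tau(J-u)>0.$$
Thus $N:=N(H,G)\ge(\tau(H)-\varepsilon)n^h$.

Every proper induced subgraph $J$ of $H$ satisfies $N(J,G)\le N(J,T_r(n))$, by induction or because it is edgeless. With $\rho_u=r/(r-d_u)$, we get
$$\frac{nN(H-u,G)}N\le\rho_u+\varepsilon,\qquad \frac{n^2N(H-w-w',G)}N\le\frac{r^2}{(r-\Delta)^2}+\varepsilon.\tag{2}$$

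Let $\varphi$ be a uniformly random embedding of $H$ in $G$, and put $\mu_u(x)=n\Pr(\varphi(u)=x)$. Let $m(x)$ count the embeddings whose image contains $x$, and choose $x^*$ with $m(x^*)\ge hN/n$.

Replacing another vertex $x$ by a non-adjacent twin of $x^*$ preserves $K_{r+1}$-freeness. It changes $e(G)$ by at most $n$, and increases $N$ by at least $m(x^*)-m(x)-O(n^{h-2})$. By the choice of $G$,
$$\sum_u\mu_u(x)\ge h-\varepsilon\qquad\text{for every }x.\tag{3}$$

Split the embeddings of $H-u$ according to whether they map a vertex of $\Gamma(u)$ into $B(x)$. At least $N\mu_u(x)/n$ do not, and each embedding of $H-u$ has at most $n$ extensions to $H$. So (2) gives
$$\mu_u(x)+\Pr\bigl(\varphi(\Gamma(u))\cap B(x)\ne\emptyset\bigr)\le\rho_u+\varepsilon.\tag{4}$$
Put $\sigma=\sum_u(\rho_u-1)=\sum_ud_u/(r-d_u)>0$. Summing (4) and using (3),
$$\sum_u\Pr\bigl(\varphi(\Gamma(u))\cap B(x)\ne\emptyset\bigr)\le\sigma+\varepsilon.\tag{5}$$
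Inequalities (3) and (4) also give, for every $y$,
$$\sum_wd_w\mu_w(y)\ge\Delta h-\sum_w(\Delta-d_w)\rho_w-\varepsilon=(r-\Delta)\sigma-\varepsilon.\tag{6}$$

Suppose some $B(x)$ contains a set $S$ of size $\lceil2n/r\rceil$. Let $X_u=|\varphi(\Gamma(u))\cap S|$. We have $\Pr(X_u>0)\ge\mathbb EX_u-\mathbb E\binom{X_u}2$. Also $\sum_u\binom{d_u}2\le\Delta(r-\Delta)\sigma/2$, because $d_u(r-d_u)\le\Delta(r-\Delta)$. By (6) and (2),
$$\begin{aligned}\sum_u\Pr(X_u>0)&\ge\frac2r(r-\Delta)\sigma-\frac4{(r-\Delta)^2}\sum_u\binom{d_u}2-\varepsilon\\&\ge\Bigl(2-\frac{2\Delta}r-\frac{2\Delta}{r-\Delta}\Bigr)\sigma-\varepsilon\ \ge\ \frac{11}{10}\sigma-\varepsilon.\end{aligned}$$
This contradicts (5). Hence $k(G)<2n/r$.

It remains to prove the following claim, with $c_0>0$ depending only on $H$ and $r$:

> In a graph with $\Delta k\le2n/5$, every move increases $N(H,\cdot)$ by at least $c_0n^{h-2}$ times the increase in the number of edges.

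For $c<c_0$, Lemma 4 and the choice of $G$ then force $G\cong T_r(n)$.

### Step 2: additions and exchanges

Whatever the images of the other vertices, a vertex of $H$ has at least $n-\Delta k-h\ge n/2$ available images. So every edge is used by at least $(n/2)^{h-2}$ embeddings. This proves the claim for additions.

For an exchange, condition a random embedding on $\varphi(u)=z$ and $\varphi(w)=z'$, where $uw\in E(H)$. It is movable to $y$ if its image misses $y$ and no vertex of $\Gamma(w)\setminus\{u\}$ is mapped into $B(y)$.

The first condition fails with probability $O(1/n)$. Conditional on all other images, a given vertex of $\Gamma(w)\setminus\{u\}$ lands in $B(y)$ with probability at most
$$\frac{k}{n-\Delta k-h}\le\frac2{3\Delta}+O(1/n).$$
The movable proportion is therefore at least
$$\Bigl(1-\frac2{3\Delta}\Bigr)^{\Delta-1}-O(1/n)\ge e^{-2/3}-O(1/n)>0.51.$$
The same holds for $y'$, and Lemma 5 proves the claim for exchanges.

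### Step 3: transfers

Let $\Phi(p)=\sum_f\prod_up_{f(u)}$, where $f$ ranges over the proper $r$-colourings of $H$. By symmetry,
$$Q(p)=\frac{\partial_2\Phi(p)-\partial_1\Phi(p)}{p_1-p_2}$$
is a polynomial.

The number of embeddings in the complete multipartite graph with part sizes $n_1,\dots,n_r$ is $\sum_f\prod_i(n_i)_{|f^{-1}(i)|}$. This is a symmetric polynomial with leading homogeneous part $\Phi$. Its change from $(a+1,b,\dots)$ to $(a,b+1,\dots)$ vanishes when $a=b$, so it is divisible by $a-b$. The change therefore equals
$$(a-b)\bigl(Q(p)+O(1/n)\bigr)n^{h-2},\qquad p=(a+1,b,n_3,\dots,n_r)/n.$$

In a transfer, $p_2\le1/r$ and every $p_i\le(k+1)/n$. So it suffices to show that $Q(p)\ge2^{1-h}$ for probability vectors satisfying
$$0<p_2<p_1,\qquad\Delta p_2\le\tfrac14,\qquad\Delta\max_ip_i\le\tfrac12.$$
The case $p_2=0$ follows by continuity.

Choose a proper colouring with probability proportional to its weight $\prod_up_{f(u)}$. Independently give each vertex of colour 1 the shade $\alpha$ with probability $p_2/p_1$, and the shade $\gamma$ otherwise. Thus $\alpha$ and 2 have the same weight, and $\gamma$ has weight $p_1-p_2$.

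Call a component of the subgraph induced by the vertices coloured $\alpha$ or 2 *blocked* if it has a neighbour of shade $\gamma$. Let $X_\alpha$ and $X_2$ be the expected numbers of vertices of the two kinds in blocked components.

Interchanging $\alpha$ and 2 on all unblocked components is a weight-preserving involution. The expected total numbers of vertices coloured 2 and $\alpha$ are $p_2\partial_2\Phi/\Phi$ and $p_2\partial_1\Phi/\Phi$. Hence
$$p_2(p_1-p_2)Q=\Phi\cdot(X_2-X_\alpha).$$

An $\alpha$-vertex $u$ has no $\gamma$-neighbour. So if its component is blocked, it has a neighbour $w$ of colour 2 whose component is blocked already in $H-u$. This last event depends only on the colouring of $H-u$, and it implies that $w$ lies in a blocked component of $H$.

Given the colouring of $H-u$, the colours available at $u$ have total weight at least $1/2$. Thus $u$ receives $\alpha$ with probability at most $2p_2$. Summing over ordered edges $(w,u)$ gives
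$$X_\alpha\le2\Delta p_2X_2\le X_2/2.$$

Finally, colour the ends of one edge with 2 and $\gamma$, and extend greedily. This shows that $\Phi X_2\ge p_2(p_1-p_2)2^{2-h}$. Therefore $Q\ge2^{1-h}$, which completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

Adding isolated vertices to $H$ multiplies $N(H,G)$ by a factor independent of $G$. We may therefore assume $v(H)=n$, so embeddings are bijections. Throughout this section, $\Delta\ge2$ and $\Delta(H)\le\Delta$.

### 4.1 Switching

**Lemma 6.** *Let $H$ and $G$ have $n$ vertices, with $k(G)\le k$. Let $\pi$ embed $H[P]$ in $G$, and suppose $\ell=n-|P|-2\Delta k>0$. Let $\mathcal E$ be the set of embeddings of $H$ extending $\pi$.*

*(a) The set $\mathcal E$ is non-empty.*

*(b) If $w\notin P$ and $y\notin\pi(P)$, then at most $|\mathcal E|/\ell$ embeddings of $H-w$ in $G-y$ extend $\pi$. In particular, a uniform member of $\mathcal E$ maps $w$ to $y$ with probability at most $1/\ell$.*

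*Proof.* Take any bijection extending $\pi$ and use it to identify the two vertex sets. Colour the edges of $H$ red and the non-edges of $G$ blue. A *conflict* is a pair with both colours.

Fix $w\notin P$. Forbid $v$ if $v\in P$, if $wv$ is a conflict, or if $v$ ends a two-step walk from $w$ with one red and one blue step, in either order. There are at most $2\Delta k$ such walks.

If $w$ is in no conflict, at most $2\Delta k+|P|$ vertices are forbidden. If it is in $t\ge1$ conflicts, then $2t$ of the walks return to $w$, and the number forbidden is at most
$$(2\Delta k-2t)+1+t+|P|\le2\Delta k+|P|.$$
So at least $\ell$ vertices $v$ are permitted, possibly including $w$. Swapping the images of $w$ and a permitted $v$ leaves no conflict at either vertex, and does not affect other pairs.

For (a), take a bijection extending $\pi$ with the fewest conflicts. Any conflict has an end outside $P$, and a swap would reduce their number.

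For (b), extend an embedding of $H-w$ by $w\mapsto y$ and make a permitted swap. The result lies in $\mathcal E$. It determines $v$, as the preimage of $y$, and hence determines the original embedding. ∎

### 4.2 Minimum degree

**Lemma 7.** *Let $n>r\ge30\Delta$, and assume Theorem 2 for hosts with fewer than $n$ vertices. Let $H$ have $n$ vertices and an edge. If $G$ is an $n$-vertex $K_{r+1}$-free graph with $N(H,G)\ge N(H,T_r(n))$, then $k(G)\le n/(12\Delta)$.*

*Proof.* Put
$$\lambda=\tfrac{15}{14},\qquad M_u=N(H-u,T_r(n-1)),\qquad W=\sum_ud_uM_u.$$
Lemma 6(a) gives $W>0$. For any $m$-vertex graph $J$ with $\Delta(J)\le\Delta$, and any $w$ and $y$, Lemma 6(b) gives
$$N(J-w,T_r(m)-y)\le\frac\lambda mN(J,T_r(m)).\tag{7}$$
Apply the induction hypothesis, and then (7) twice with $y$ in a largest part. Whenever $|U|=|X|=3$ and $u\in U$, we obtain
$$N(H-U,G-X)\le\frac{\lambda^2M_u}{(n-1)(n-2)}.\tag{8}$$

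Fix $x_0$ in a largest part of $T_r(n)$. An embedding of $H-u$ in $T_r(n)-x_0$ extends by $u\mapsto x_0$ unless a neighbour of $u$ lands on one of the at most $(n-1)/r$ other vertices of that part. By (7),
$$N(H,T_r(n))\ge\sum_uM_u(1-\lambda d_u/r)\ge\sum_uM_u-\frac W{28\Delta}.$$

Let $Z(u,x)$ count the embeddings of $H$ in $G$ with $u\mapsto x$. By induction, $Z(u,x)\le N(H-u,G-x)\le M_u$. Also $\sum_uZ(u,x)=N(H,G)$. Thus, for every $x$,
$$\sum_u\bigl(M_u-Z(u,x)\bigr)\le\frac W{28\Delta}.\tag{9}$$
The summands are non-negative, so for every $y$,
$$\sum_wd_wZ(w,y)\ge\tfrac{27}{28}W.\tag{10}$$

For $u\ne w$ and $x\ne y$, let $Y(u,x;w,y)$ count the embeddings of $H-u$ in $G-x$ with $w\mapsto y$. We claim that
$$(n-1)\,Y(u,x;w,y)\ge\tfrac{89}{30}Z(w,y)-2\lambda^2M_w.\tag{11}$$

To prove this, let $\mathcal E$ be the set of the $Z=Z(w,y)$ embeddings of $H$ with $w\mapsto y$. For distinct $a,b\ne w$ and distinct $z,z'\ne y$, let $A(a,b;z,z')$ count its members with $a\mapsto z$ and $b\mapsto z'$.

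Both these embeddings and those counted by $A(a,b;z',z)$ restrict injectively to embeddings of $H-\{w,a,b\}$ in $G-\{y,z,z'\}$. By (8), the number in the first family for which swapping the images of $a,b$ does not give an embedding is at most
$$\frac{\lambda^2M_w}{(n-1)(n-2)}-A(a,b;z',z).\tag{12}$$

Consider the $(n-1)Z$ pairs $(\varphi,v)$ with $\varphi\in\mathcal E$ and $v\ne w$. Write $u'=\varphi^{-1}(x)$, and let $(a\ b)$ denote a transposition, read as the identity if $a=b$. Call the pair *good* if

1. $\varphi\circ(u\ v)$ is an embedding;
2. $\varphi\circ(u'\ v)$ is an embedding;
3. $v\notin\Gamma(u')$.

Summing (12) with $a=u$ shows that condition 1 fails for at most $(n-2)(\lambda^2M_w-Z)$ pairs. In particular, $\lambda^2M_w\ge Z$. Summing (12) with $z=x$ gives the same bound for condition 2. Condition 3 fails for at most $\Delta Z\le(n-1)Z/30$ pairs. The number of good pairs is therefore at least
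$$(n-1)\bigl(\tfrac{89}{30}Z-2\lambda^2M_w\bigr).$$

For a good pair, put $\psi=\varphi\circ(u'\ v)\circ(u\ v)$. Then $\psi(u)=x$ and $\psi(w)=y$. If $u,u',v$ are not distinct, $\psi$ is $\varphi$ or one of the embeddings in conditions 1 and 2.

Otherwise $\psi(v)=\varphi(u)$ and $\psi(u')=\varphi(v)$. Since $u'v\notin E(H)$, condition 1 shows that $\psi$ preserves the edges of $H-u$ at $v$, and condition 2 shows the same at $u'$.

In all cases, the restriction of $\psi$ to $H-u$ is counted by $Y(u,x;w,y)$. It determines $\varphi$ once $u'$ and $v$ are given, so it arises from at most $(n-1)^2$ good pairs. This proves (11).

Sum (11) over ordered edges and use (10). For all $x\ne y$,
$$\sum_u\sum_{w\in\Gamma(u)}Y(u,x;w,y)\ge\Bigl(\frac{89}{30}\cdot\frac{27}{28}-2\lambda^2\Bigr)\frac W{n-1}>\frac{0.56\,W}{n-1}.\tag{13}$$

Now suppose some $B(x)$ contains a set $S$ of size $s=\lfloor n/(12\Delta)\rfloor+1$. An embedding of $H-u$ in $G-x$ that maps a neighbour of $u$ into $S$ cannot be extended by $u\mapsto x$. By the Bonferroni inequality and (8),
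$$M_u-Z(u,x)\ge\sum_{w\in\Gamma(u)}\sum_{y\in S}Y(u,x;w,y)-\binom{d_u}2\frac{s(s-1)\lambda^2M_u}{(n-1)(n-2)}.$$
Sum over $u$. Using (9), (13) and $(\Delta-1)(s-1)\le(n-2)/12$, we get
$$\frac W{28\Delta}\ge\frac{sW}{n-1}\Bigl(0.56-\frac{\lambda^2}{24}\Bigr)>\frac{sW}{2(n-1)}>\frac W{24\Delta},$$
a contradiction. ∎

### 4.3 Every move gains

In the next two lemmas, $H$ and $G$ have $n>60$ vertices, $H$ has an edge, and $k=k(G)\le n/(12\Delta)$.

**Lemma 8.** *Additions and exchanges strictly increase $N(H,\cdot)$.*

*Proof.* By Lemma 6(a), every edge of such a host is used by some embedding. This deals with additions.

For an exchange, take a uniform embedding using $zz'$ and condition on the preimages of $z,z',y$. By Lemma 6(b), each of the at most $2k$ pairs in (1) is used with probability at most $\Delta/(n-3-2\Delta k)$. These bounds sum to at most $(n/6)/(5n/6-3)<1/2$. The same holds for $y'$, so Lemma 5 applies with $\rho>1/2$. ∎

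**Lemma 9.** *Transfers strictly increase $N(H,\cdot)$.*

*Proof.* The two parts involved have sizes $k+1$ and at most $k-1$. Fix the other parts, which have $n_0\ge n-2k$ vertices in total.

For $0\le a,b\le k+1$, let $J$ be any graph on $n_0+a+b\le n$ vertices with $\Delta(J)\le\Delta$. Write $N_J(a,b)$ for its number of embeddings when the two variable parts have sizes $a$ and $b$. This is symmetric in $a,b$. Since $n_0-2\Delta k\ge3n/4$, Lemma 6 gives $N_J(a,b)>0$ and, for $a\ge1$,
$$N_{J-w}(a-1,b)\le qN_J(a,b),\qquad\text{where }q=\frac4{3n}.\tag{14}$$

We prove the following by induction on $a+b$. If $0\le b\le a\le k$ and $J$ is such a graph on $n_0+a+b+1$ vertices, then
$$0\le D:=N_J(a,b+1)-N_J(a+1,b)\le\frac{a-b}{2k}N_J(a,b+1),\tag{15}$$
and $D>0$ if $a>b$ and $J$ has an edge. This implies the lemma. The case $a=b$ holds by symmetry, so assume $a>b$.

*An identity for $D$.* For non-empty $K\subseteq V(J)$, let $U(K)=\sum(-1)^{|A|}$, summed over the edge sets $A$ of connected spanning subgraphs of $J[K]$. Penrose's inequality says that $|U(K)|$ is at most the number of spanning trees of $J[K]$; see [13].

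Count embeddings by inclusion–exclusion over sets $A$ of edges, each required to have both ends in one part. Distinguish a host vertex in the first part. Group the terms by the vertex set $K$ of the component of $(V(J),A)$ that contains its preimage. All of $K$ must be mapped into the first part, and the sum over the remaining edges counts embeddings of $J-K$. With $j=|K|-1$, this gives
$$N_J(a+1,b)=\sum_K(j+1)U(K)(a)_jN_{J-K}(a-j,b).$$
Terms with a vanishing falling factorial are omitted. Expand $N_J(a,b+1)$ in the same way, using the second part. The terms with $j=0$ cancel, leaving
$$D=-\sum_{|K|\ge2}(j+1)U(K)\beta_K,\qquad\beta_K=(a)_jN_{J-K}(a-j,b)-(b)_jN_{J-K}(a,b-j).\tag{16}$$

*Bounding $\beta_K$.* Suppose $j\le b$. Pass from $(a-j,b)$ to $(a,b-j)$ by increasing the absolute difference of the part sizes from $|a-b-j|$ to $a-b+j$, in steps of two. By induction, a step from $t-1$ to $t+1$ decreases the count by a proportion between $0$ and $t/(2k)$. The values of $t$ sum to
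$$\tfrac14\bigl((a-b+j)^2-(a-b-j)^2\bigr)=j(a-b).$$
Hence
$$0\le N_{J-K}(a-j,b)-N_{J-K}(a,b-j)\le\frac{j(a-b)}{2k}N_{J-K}(a-j,b).$$
We also have $0\le(a)_j-(b)_j\le j(a-b)k^{j-1}$. It follows, for all $1\le j\le a$, that
$$\bigl((a)_j-(b)_j\bigr)N_{J-K}(a-j,b)\le\beta_K\le\tfrac32j(a-b)k^{j-1}N_{J-K}(a-j,b).\tag{17}$$

*The main term.* Put $R=\sum_{uv\in E(J)}N_{J-u-v}(a-1,b)$. For a pair $K$, the value $U(K)$ is $-1$ if $K$ is an edge and $0$ otherwise. By (17), the terms of (16) with $j=1$ sum to a value between $2(a-b)R$ and $3(a-b)R$.

*The remaining terms.* Put $\zeta=\frac32kq$, so that $\Delta\zeta\le1/6$. The sum of $\zeta^{e(F)}$ over the subtrees $F$ of $J$ containing a given vertex is at most $5/4$. This follows by induction on depth, since
$$(1+5\zeta/4)^\Delta\le e^{5/24}<5/4.$$
Deleting an edge $uv$ from a subtree leaves a subtree at each end. As $j+1\le2(3/2)^{j-1}$ for $j\ge2$, we obtain
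$$\sum_{F\ni uv,\ e(F)\ge2}(e(F)+1)(kq)^{e(F)-1}\le2\bigl((5/4)^2-1\bigr)=\tfrac98.$$
For a subtree $F$ with $j\le a$ edges, (14) gives
$$jN_{J-V(F)}(a-j,b)\le q^{j-1}\sum_{uv\in E(F)}N_{J-u-v}(a-1,b).$$
Combine these two bounds with (17) and Penrose's inequality. The terms of (16) with $j\ge2$ have total absolute value at most $\frac32\cdot\frac98(a-b)R=\frac{27}{16}(a-b)R$. Therefore
$$\tfrac5{16}(a-b)R\le D\le5(a-b)R.$$

If $J$ has an edge, then $R>0$, so $D>0$. Finally, (14) gives
$$R\le\frac{\Delta n}2q^2N_J(a,b+1)\le\frac2{27k}N_J(a,b+1).$$
Since $10/27<1/2$, the upper bound in (15) follows. ∎

**Proof of Theorem 2.** Use induction on $n$. If $n\le r$, then $T_r(n)=K_n$ and the result is immediate.

Let $n>r$, and suppose $G$ is $K_{r+1}$-free with $N(H,G)\ge N(H,T_r(n))$. Lemma 7 gives $k(G)\le n/(12\Delta)$, and this bound persists along the moves of Lemma 4. By Lemmas 8 and 9, each move strictly increases the count. The sequence ends at $T_r(n)$, so it must be empty. Thus $G\cong T_r(n)$. ∎

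## 5. Proof of Theorem 3

Let $r=\lceil C\Delta\rceil$, so $r\ge\Delta+1$. Let $H$ be the union of $\Delta$ independent uniform perfect matchings between two sets $L,L'$ of size $m$. Define $\tau(H)$ and $\Phi$ as in Section 3.

We find an outcome $H$ and a probability vector $p$ with $\Phi(p)>\tau(H)$. For large $n$, the complete $r$-partite graph with proportions $p$ then has more copies of $H$ than $T_r(n)$.

*Upper bound on $\tau(H)$.* For a distribution $\alpha$ on the colours, put $I(\alpha)=\sum_i\alpha_i\ln(r\alpha_i)$. We use three standard facts about empirical distributions of $m$ samples [2, §11.1]:

- There are at most $(m+1)^r$ of them.
- Uniform samples have empirical distribution $\alpha$ with probability at most $e^{-mI(\alpha)}$.
- Samples drawn from such an $\alpha$ have empirical distribution $\alpha$ with probability at least $(m+1)^{-r}$.

Fix a colouring with empirical distributions $\alpha$ on $L$ and $\beta$ on $L'$. The colour pairs of a random matching, listed in random order, are distributed as $m$ independent samples from $\alpha\times\beta$, conditioned on these two empirical distributions. So the matching is properly coloured with probability at most $(m+1)^{2r}(1-\alpha\cdot\beta)^m$.

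We claim that
$$1-r\,\alpha\cdot\beta\le I(\alpha)+I(\beta).\tag{18}$$
Put $\psi(x)=x\ln x-x+1\ge0$. It suffices to prove $(1-x)(y-1)\le\psi(x)+\psi(y)$ for $x,y\ge0$, and then average over $(x,y)=(r\alpha_i,r\beta_i)$. The left side is positive only if $x$ and $y$ lie on opposite sides of 1, so assume $x=1-s$ with $0<s\le1$. Young's inequality gives $s(y-1)\le\psi(y)+e^s-1-s$, and
$$e^s-1-s=\sum_{j\ge2}\frac{s^j}{j!}\le\sum_{j\ge2}\frac{s^j}{j(j-1)}=\psi(1-s).$$
This proves (18).

As $\Delta\le r-1$, it follows that
$$\Delta\ln\frac{1-\alpha\cdot\beta}{1-1/r}\le\frac\Delta{r-1}(1-r\,\alpha\cdot\beta)\le I(\alpha)+I(\beta).$$
Summing over $\alpha$ and $\beta$ gives $\mathbb E\tau(H)\le(m+1)^{2r(\Delta+1)}(1-1/r)^{\Delta m}$. Hence some outcome satisfies
$$\frac1m\ln\tau(H)\le-\frac\Delta r+o(1)\qquad(m\to\infty).\tag{19}$$

*Lower bound on $\Phi(p)$.* Give one colour weight $t\in(0,1)$, and each other colour weight $(1-t)/(r-1)$. Count only the colourings in which $L$ avoids the special colour.

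Let $A$ be the proportion of the other $r-1$ colours missed by $\Delta$ independent uniform samples. Every vertex of $L'$ has at most $\Delta$ neighbours, so Jensen's inequality gives, for every outcome $H$,
$$\frac1m\ln\Phi(p)\ge\ln(1-t)+\mathbb E\ln\bigl(t+(1-t)A\bigr).$$
As $\Delta\to\infty$, the mean of $A$ tends to $e^{-1/C}$ and its variance tends to zero. The right side therefore tends to
$$g(t)=\ln(1-t)+\ln\bigl(t+(1-t)e^{-1/C}\bigr).$$
Now $g(0)=-1/C$ and $g'(0)=e^{1/C}-2>0$. Fix $t$ with $g(t)>-1/C$, take $\Delta$ large, and then take $m$ large. Comparison with (19) gives $\Phi(p)>\tau(H)$. ∎
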